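# Absence of ferromagnetic order in Heisenberg magnets with generic random anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Heisenberg ferromagnet with isotropically distributed single-site anisotropy, in dimension $d\le4$ and at any positive temperature. We prove that for generic anisotropy there is no spontaneous magnetization and no magnetic Bragg peak. After a quench, the remanent magnetization decays to zero and ferromagnetic domains do not coarsen. Genericity holds as soon as an arbitrarily small fraction of the sites carries arbitrarily weak random terms of all even ranks. For strictly quadratic anisotropy we exclude every conventional magnetic phase: a magnetized state would have to contain macroscopically identical pure states that are not related by a spin flip. In that case we also prove that, in three dimensions and at low temperature, the magnetization is discontinuous at zero anisotropy.

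## I. Introduction

In amorphous rare-earth alloys each magnetic moment feels a crystal field of random orientation. Harris, Plischke and Zuckermann (HPZ) modeled this by a Heisenberg ferromagnet with random easy axes, and found ferromagnetism in mean-field theory [1]. Pelcovits, Pytte and Rudnick [2] argued, following Imry and Ma [3], that this order is unstable below four dimensions. Quasi-long-range order was later proposed for weak anisotropy [4,5].

Billoni, Cannas and Tamarit [6] simulated quenches of the three-dimensional model at $D/J=3.5$. From its aging and its fluctuation–dissipation plots they inferred spin-glass behavior. Equilibrium simulations have since supported a spin-glass transition at infinite [7] and intermediate [8] anisotropy. These conclusions rest on finite sizes and times. The Imry–Ma argument is still applied to random anisotropy as a scaling estimate [9], and its validity there has been disputed (see the review in [8]).

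The rigorous theory is due to Aizenman and Wehr [10], with quantitative versions by Dario, Harel and Peled [11]. It removes continuous symmetry breaking in $d\le4$ for the observable to which the disorder couples. Much less is known about other observables [12]. Anisotropy is even in each spin, so it does not couple to the magnetization. The distinction matters: spins spread uniformly over a hemisphere have perfectly isotropic even moments, and magnetization $1/2$. This is the asperomagnetic state. To our knowledge, no theorem has excluded it.

Here we exclude it for generic single-site anisotropy. We first adapt the method of [10] to show that the local response of the free energy is isotropic. The new step is to recover from this response all correlations that are even under a *global* spin flip, including $S_x\otimes S_y$ at any distance. Genericity has been used for a different purpose by Newman, Read and Stein [13], who randomize multi-spin couplings of all orders. Our exchange is nearest-neighbor and nonrandom.

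## II. The model

The spins $S_x$, $x\in\mathbb Z^d$, are unit vectors in $\mathbb R^3$, and

$$H=-J\sum_{\langle xy\rangle}S_x\cdot S_y-\sum_xV_x(S_x),\qquad J>0. \tag{1}$$

The $V_x$ are independent, with a common law $\nu$ on the space $C_e$ of continuous even functions on the sphere. We assume that $\nu$ has compact support $\mathcal K$. We also assume that it is invariant under $v\mapsto Rv$ for $R\in SO(3)$, where $(Rv)(s)=v(R^{-1}s)$. The HPZ model is the case $V_x(s)=D(n_x\cdot s)^2$, with $D>0$ and $n_x$ uniform on the sphere.

We call $\nu$ *generic* if $\mathcal K$ contains a convex set whose differences, together with the constants, span a dense subspace of $C_e$. An example is

$$V_x(s)=D(n_x\cdot s)^2+\eta_x\sum_{l=2,4,6,\dots}w_{x,l}(s). \tag{2}$$

Here $\eta_x=1$ with probability $p>0$, and $\eta_x=0$ otherwise. The function $w_{x,l}$ is uniformly distributed among the spherical harmonics of degree $l$ with sup norm at most $a_l$. All these variables are independent. The $a_l$ are any positive summable numbers, so $p$ and $\sum a_l$ can be as small as we wish.

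To include modulated phases we allow a *label* $Y=(Y_x)$. This is a stationary ergodic field with values in $[0,1]$, independent of $V$, which does not enter $H$. It may be constant. The environment $\omega=(V,Y)$ is ergodic under the translations $\theta_x$, and we set $R\omega=(RV,Y)$.

A *state* is a translation-invariant law $P$ of $(\omega,S)$ whose conditional law $P_\omega$, given $\omega$, is almost surely a Gibbs (DLR) measure for (1). Every state is a mixture of ergodic states. Indeed, invariant events agree almost surely with events unaffected by any finite set of spins [14, Ch. 14]. Conditioning on them therefore preserves the DLR equations, and by ergodicity it preserves the law of $\omega$.

An observable is *even* if it is invariant under the global flip $S\to-S$. Let $B_\ell$ be a cube of side $\ell$, and put $m_\Lambda(k)=|\Lambda|^{-1}\sum_{x\in\Lambda}e^{-ik\cdot x}S_x$. We use three properties of a state.

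- It is *isotropic* if $E_Pf(R\omega,RS)=E_Pf(\omega,S)$ for every bounded even $f$ and every $R$.
- It has *no Bragg peak* if $E_P|m_{B_\ell}(k)|^2\to0$ as $\ell\to\infty$, for every $k$.
- It is *conventional* if almost every $P_\omega$ is a mixture of one pure Gibbs measure and its flipped image.

Ordinary ferromagnets, antiferromagnets and helices are conventional, with $Y$ recording the phase of the modulation. So is a spin glass with a single pair of pure states.

## III. Results

**Theorem 1.** *Let $d\le4$, $T>0$, and let $\nu$ be generic. Every state is isotropic and has no Bragg peak. Moreover,*

$$E\langle|m_\Lambda(k)|^2\rangle\to0$$

*for every $k$, along any growing cubes $\Lambda$, with any boundary conditions (even sample-dependent ones) and any uniform fields $h_\Lambda\to0$. In particular, the spontaneous magnetization vanishes.*

**Theorem 2.** *Consider the HPZ model with $d\le4$, $T>0$ and $D>0$.*

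*(a) Every conventional state is isotropic and has no Bragg peak.*

*(b) In every state, $|E_P(u\cdot S_0)^2-\tfrac13|\le 5D/(4T)$ for every unit vector $u$.*

The dynamical result, Theorem 3, is given in Sec. III E. In the proofs we absorb $1/T$ into $J$ and $V$.

### A. Isotropy of the local free energy

Lemmas 1 and 2 adapt the metastate and martingale method of [10], and hold for every $\nu$ of Sec. II. The selection of a prescribed ergodic state by a weak perturbation follows an idea of Lanford and Robinson [15].

For finite $A$ and $v\in C_e^A$, write $e^v=\exp\sum_{x\in A}v_x(S_x)$. Given a Gibbs measure $\Gamma$, define the probability measures

$$\Gamma^A\propto e^{-V_A}\Gamma,\qquad \Gamma^{A,v}\propto e^v\,\Gamma^A .$$

The first has the anisotropy in $A$ removed. The second has it replaced by $v$.

**Lemma 1.** *For every ergodic state $P$ there is a random Gibbs measure $\Gamma$ for (1), jointly stationary with $\omega$, such that:*

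*(i) $E[\Gamma\,|\,\omega]=P_\omega$.*

*(ii) $(\Gamma^A,V_{A^c},Y)$ is independent of $V_A$, for every finite $A$.*

*(iii) Put $\Phi_A(v)=E[\log\Gamma^A(e^v)\,|\,Y]$. For every $R$ and every cube $B$ of side $\ell$, almost surely,*

$$\Phi_B(Rv)+\Phi_B(R^{-1}v)-2\Phi_B(v)\ge-C\ell^{d-2}\quad\text{for all }v\in\mathcal K^B, \tag{3}$$

*where $C$ depends only on $J$ and $d$.*

*Proof.* Take a dense sequence $f_i$ of continuous local functions of $(\omega,S)$. For fixed $j$ and a cube $Q$, put

$$O=-\sum_{i\le j}\Big|\,|Q|^{-1}\sum_{x\in Q}f_i\circ\theta_x-E_Pf_i\Big|.$$

By ergodicity we can choose $Q$ so that $E_PO\ge-1/j$. If $O$ depends on $r$ sites, choose $h>0$ with $hr\|O\|_\infty\le1/j$.

In a cube $\Lambda$ with free boundary, add $hW$ to $-H$, where $W$ is the sum of the translates of $O$ contained in $\Lambda$. The added terms involving any given site have total size at most $1/j$. By the DLR equations, the restriction of $P_\omega$ to $\Lambda$ has density at most $e^{C|\partial\Lambda|}$ with respect to the unperturbed measure $\langle\cdot\rangle_0$. Convexity in $h$ and Jensen's inequality give

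$$h\langle W\rangle_h\ge\log\langle e^{hW}\rangle_0\ge hP_\omega(W)-C|\partial\Lambda|.$$

Hence $E\langle W\rangle_h/|\Lambda|\ge-1/j-o(1)$ as $\Lambda$ grows.

Place $\Lambda$ at random, independently of $\omega$, so that the origin is uniform in it. Call the perturbed measure $\Gamma_j$, with uniform spins outside $\Lambda$. For $\Lambda$ large enough, and of side at least $j$, we have $|E\Gamma_j(f_i)-E_Pf_i|\le2/j$ for all $i\le j$.

By compactness, $(\omega,\Gamma_j)$ converges in law along a subsequence to a stationary pair $(\omega,\Gamma)$, which satisfies (i). Any fixed finite set lies inside $\Lambda$ with probability tending to one. The perturbation vanishes locally, so $\Gamma$ is Gibbs. Up to a factor $e^{\pm2|A|/j}$, the measure $\Gamma_j^A$ equals one that does not depend on $V_A$. This gives (ii).

For (iii), let $R$ be a rotation by $\alpha\in[0,\pi]$. Choose a function $\chi_x\in[0,1]$ that equals $1$ on $B$, vanishes outside the concentric cube of side $3\ell$, and changes by at most $1/\ell$ across a bond. Let $R_x$ be the rotation by $\chi_x\alpha$ about the axis of $R$, and put $V^\pm_x=R_x^{\pm1}V_x$.

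Let $F$ be the logarithm of the perturbed partition function. Substituting $S_x\to R_x^{\pm1}S_x$ and using Jensen's inequality,

$$F(V^+)+F(V^-)-2F(V)\ge J\sum_{\langle xy\rangle}\big\langle S_x\cdot(R_x^{-1}R_y+R_xR_y^{-1}-2)S_y\big\rangle_h-\frac{4(3\ell)^d}{j}.$$

The matrix in parentheses has norm at most $\pi^2/\ell^2$, and it vanishes on all but $2d(3\ell)^d$ bonds. The first term on the right is thus at least $-C\ell^{d-2}$.

Now fix $V_B=v$ and average over $V_{B^c}$, whose law is unchanged by the rotations. As a function of $v$, $F$ equals $\log\Gamma_j^B(e^v)$ plus a constant, with error $O(|B|/j)$. Multiply by a nonnegative continuous function of $Y$, take expectations, and let $j\to\infty$. This gives (3) for each $v$, and continuity gives it for all $v$ at once. ∎

**Lemma 2.** *If $d\le4$, then for every $R$ and finite $A$, almost surely, $\Phi_A(Rv)=\Phi_A(v)$ for all $v\in\mathcal K^A$.*

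*Proof.* Put $\Psi_A=\Phi_A(RV_A)+\Phi_A(R^{-1}V_A)-2\Phi_A(V_A)$, with $\Psi_\emptyset=0$. For $A\subset B$,

$$\log\Gamma^A(e^v)=\log\Gamma^B(e^ve^{V_{B\setminus A}})-\log\Gamma^B(e^{V_{B\setminus A}}). \tag{4}$$

By (ii) and the rotation invariance of $\nu$, it follows that $E[\Psi_B\,|\,Y,V_A]=\Psi_A$.

Order the sites lexicographically, and let $\mathcal F_{<x}$ be generated by $Y$ and the $V_y$ with $y<x$. For $x\in B$ define

$$\Delta_x^B=\Psi_{B\cap\{y\le x\}}-\Psi_{B\cap\{y<x\}} .$$

Then $\Psi_B=\sum_{x\in B}\Delta^B_x$ and $|\Delta_x^B|\le8\max_{v\in\mathcal K}\|v\|_\infty$.

As $B$ increases, $\Delta^B_x$ is a bounded martingale. Its limit $\Delta_x$ is a stationary field, with $\Delta_x^B=E[\Delta_x\,|\,Y,V_B]$. Both $\Delta_x$ and $\Delta_x^B$ are martingale differences for the lexicographic filtration. Hence, along cubes,

$$E\Big(\Psi_B-\sum_{x\in B}\Delta_x\Big)^2=\sum_{x\in B}E(\Delta_x^B-\Delta_x)^2=o(|B|).$$

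By the ergodic theorem, $|B|^{-1}\sum_{x\in B}E[\Delta_x^2\,|\,\mathcal F_{<x}]$ converges to the constant $\sigma^2=E\Delta_0^2$. For bounded martingale differences this implies a central limit theorem [16, Cor. 3.1]. So $\Psi_B/\sqrt{|B|}$ converges in law to a centered Gaussian of variance $\sigma^2$.

But (3) gives $\Psi_B/\sqrt{|B|}\ge-C\ell^{(d-4)/2}\ge-C$. Thus $\sigma=0$, and every $\Psi_A$ vanishes. Finally, by the invariance of $\nu$,

$$\int[\Phi_A(Rv)-\Phi_A(v)]^2\,\nu^A(dv)=-E[\Phi_A(V_A)\Psi_A\,|\,Y]=0 .$$

Continuity in $v$ completes the proof. ∎

### B. Separating the exchange bonds

Derivatives of $\Phi_A$ give only truncated correlations, and only of functions that are even in each spin separately. The next lemma overcomes both restrictions.

Let $A$ be a cube with bond set $\mathcal E$. Let $\mathcal L$ be the class of functions

$$G(S)=\int\exp\Big(\sum_{x\in A}b_x\cdot S_x\Big)\gamma(db),$$

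where $\gamma$ is a finite signed measure with bounded support.

**Lemma 3.** *Let $G_\epsilon\in\mathcal L$ for $\epsilon\in\{0,\pm1\}^{\mathcal E}$, and suppose that*

$$\sum_\epsilon\exp\Big(J\sum_{\langle xy\rangle\in\mathcal E}\epsilon_{xy}S_x\cdot S_y\Big)G_\epsilon(S)=0 \tag{5}$$

*for all configurations of unit spins. Then the function $G_+$, indexed by $\epsilon\equiv1$, vanishes on all such configurations.*

*Proof.* Write $S_x=(r_x\cos\phi_x,\,r_x\sin\phi_x,\,t_x)$, and suppose first that all $r_x>0$ and all $|\phi_x|<\pi/8$. Replace $\phi_x$ by $\phi_x+\zeta$ on the even sublattice and by $\phi_x-\zeta$ on the odd one. Put $z=e^{i\zeta}$.

The components of $S_x(z)$ are linear combinations of $z$, $1$ and $z^{-1}$. So $G_\epsilon(S(z))$ is holomorphic for $z\ne0$, and is bounded by $Ce^{C|z|}$ for $|z|\ge1$. Equation (5) holds on $|z|=1$, and therefore for all $z\neq0$.

For neighbors $x$ even and $y$ odd,

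$$S_x(z)\cdot S_y(z)=t_xt_y+\tfrac12r_xr_y\big(e^{i(\phi_x-\phi_y)}z^2+e^{-i(\phi_x-\phi_y)}z^{-2}\big).$$

In the sector $|\arg z|\le\pi/16$, $|z|\ge1$, its real part is at least $c|z|^2-C$, with $c>0$.

Solve (5) for $g(z)=G_+(S(z))$. Each remaining term carries a factor $\exp[-J\sum(1-\epsilon_{xy})S_x\cdot S_y]$, in which the numbers $1-\epsilon_{xy}$ are nonnegative and not all zero. Hence $\log|g|\le C|z|-Jc|z|^2$ in the sector, while $\log|g|\le C|z|$ elsewhere on $|z|\ge1$.

The mean of $\log|g|$ over the circle $|z|=\rho$ is therefore at most $C\rho-c'\rho^2$, with $c'>0$. If $g\not\equiv0$, this mean is a finite convex function of $\log\rho$, by Jensen's formula. It is then at least $-C-C\log\rho$ for $\rho\ge1$, which is a contradiction.

Thus $g(1)=G_+(S)=0$ on an open set of configurations. By real analyticity it vanishes on all of them. ∎

### C. Generic anisotropy: proof of Theorem 1

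We may assume that $P$ is ergodic. Fix $R$ and a cube $A$, and condition on $Y$.

*Step 1: extension to all anisotropies.* The function

$$\Xi(v)=\Phi_A(Rv)-\Phi_A(v)$$

is Lipschitz on $C_e^A$ and is unchanged when constants are added to the $v_x$. It is real analytic on finite-dimensional affine subspaces. Indeed, for real $v$, the function $\log\Gamma^A(e^{v+iw})$ is holomorphic and locally bounded for $\sum_x\|w_x\|_\infty<1$, uniformly in $\Gamma$.

By Lemma 2, $\Xi$ vanishes on $\mathcal C^A$, where $\mathcal C\subset\mathcal K$ is the convex set in the definition of genericity. By analyticity it vanishes on the affine hull of $\mathcal C^A$. By density it vanishes on all of $C_e^A$.

*Step 2: recovery of the even correlations.* Let $\tilde\Gamma^A$ be the image of $\Gamma^A$ under $S\mapsto R^{-1}S$, so that $\tilde\Gamma^A(e^v)=\Gamma^A(e^{Rv})$. Fix $v\in C_e^A$.

By the DLR equations, the marginal density of $\Gamma^{A,v}$ on any $Q\subset A$ has the form

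$$\exp\Big(\sum_{x\in Q}v_x(S_x)+J\sum_{\langle xy\rangle\subset Q}S_x\cdot S_y\Big)g_Q(S_Q),\qquad g_Q\in\mathcal L .$$

The measure defining $g_Q$ is supported in $|b_x|\le2dJ$, and its mass is bounded uniformly in $\Gamma$. The same holds for $\tilde\Gamma^{A,v}$, with functions $\tilde g_Q$.

Differentiate $\Xi$ at $v$ once at each site $x\in A$, in a direction $f_x\in C_e$. The mixed derivative of $\log\Gamma^A(e^v)$ is the joint cumulant of the $f_x(S_x)$. Expanding it over the partitions $\pi$ of $A$ gives

$$0=\int dS_A\;e^v\prod_{x\in A}f_x(S_x)\sum_\pi\exp\Big(J\sum_{\langle xy\rangle\in\mathcal E(\pi)}S_x\cdot S_y\Big)G_\pi(S).$$

Here $\mathcal E(\pi)$ is the set of bonds with both ends in one block, and

$$G_\pi=(-1)^{|\pi|-1}(|\pi|-1)!\;E\Big[\prod_{Q\in\pi}\tilde g_Q-\prod_{Q\in\pi}g_Q\,\Big|\,Y\Big]\in\mathcal L .$$

The $f_x$ are arbitrary even functions, and $e^v$ is even in each spin. So the sum over $\pi$ vanishes after symmetrization over the signs of the individual spins:

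$$\sum_{\sigma\in\{\pm1\}^A}\sum_\pi\exp\Big(J\sum_{\langle xy\rangle\in\mathcal E(\pi)}\sigma_x\sigma_y\,S_x\cdot S_y\Big)G_\pi(\sigma S)=0 . \tag{6}$$

This has the form (5). Since $A$ is connected, all bonds have coefficient $+1$ only when $\pi=\{A\}$ and $\sigma$ is constant. Lemma 3 gives

$$G_{\{A\}}(S)+G_{\{A\}}(-S)=0 .$$

In other words, for every even $f(S_A)$,

$$E[\Gamma^{A,v}(f)\,|\,Y]=E[\Gamma^{A,Rv}(f\circ R^{-1})\,|\,Y].$$

We may let $f$ depend on $v$ and $Y$. Integrating over $v$ with $\nu^A$ and using (i) and (ii) shows that $P$ is isotropic.

*Step 3: absence of Bragg peaks.* This step uses only ergodicity and isotropy. By the mean ergodic theorem, $m_{B_\ell}(k)$ converges in $L^2(P)$ to a vector $a\in\mathbb C^3$ with $a\circ\theta_x=e^{ik\cdot x}a$. The matrix

$$M=\operatorname{Re}a\otimes\operatorname{Re}a+\operatorname{Im}a\otimes\operatorname{Im}a$$

is translation invariant, hence almost surely constant. It is an even observable, so isotropy makes it a multiple of the identity. Its rank is at most two. Therefore $M=0$ and $a=0$.

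*Step 4: finite volumes.* View the finite system from a uniformly chosen site of $\Lambda$. Since $h_\Lambda\to0$, every limit point $P$ of the joint law of disorder and spins is a state.

Up to a boundary error, $m_\Lambda(k)$ is an average of translates of $m_{B_\ell}(k)$ multiplied by phases. Along a subsequence converging to $P$, Jensen's inequality gives

$$\limsup E\langle|m_\Lambda(k)|^2\rangle\le E_P|m_{B_\ell}(k)|^2\quad\text{for every }\ell. \tag{7}$$

The right side tends to zero as $\ell\to\infty$. Letting $h_\Lambda\to0$ slowly enough gives the statement about the spontaneous magnetization. ∎

### D. Quadratic anisotropy: proof of Theorem 2

Put $\kappa=D/T$ and $v_n(s)=\kappa(n\cdot s)^2$.

*(a)* Let $\mu_\omega$ be the flip symmetrization of $P_\omega$. The decomposition into pure states is unique [14, Ch. 7]. So in any representation of $P_\omega$ as a mixture of Gibbs measures, almost every component has symmetrization $\mu_\omega$. We may therefore take $P$ ergodic, and by (i) the symmetrization of $\Gamma$ is $\mu_\omega$.

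Fix a cube $A$. The symmetrization $\mu_\omega^A$ of $\Gamma^A$ is a function of $\omega$. By (ii), it is almost surely a function of $(V_{A^c},Y)$ alone. For $v,v'\in\mathcal K^A$ put

$$\lambda_{v,v'}(\omega)=\log\mu^A_\omega(e^v)-\log\mu_\omega^A(e^{v'}).$$

For $B\supset A$, equation (4) and (ii) give

$$E[\lambda_{v,v'}\,|\,Y,V_{B\setminus A}]=\Phi_B(v,V_{B\setminus A})-\Phi_B(v',V_{B\setminus A}).$$

By Lemma 2, the right side is unchanged when $v$, $v'$ and $V$ are rotated together. Letting $B\uparrow\mathbb Z^d$, we obtain $\lambda_{v,v'}(\omega)=\lambda_{Rv,Rv'}(R\omega)$ almost surely.

Let $\tilde\mu_\omega$ be the image of $\mu_{R\omega}$ under $S\mapsto R^{-1}S$. It is a flip-symmetric Gibbs measure for $V$. Using a countable dense set of $v$ and continuity, we have shown that

$$\mu_\omega^A(e^v)=c_\omega\,\tilde\mu_\omega^A(e^v)\quad\text{for all }v\in\mathcal K^A .$$

The functions $e^{v_n}$ span a dense subspace of $C_e$. To see this, note that by the Funk–Hecke formula the kernel $e^{\kappa(n\cdot s)^2}$ acts on harmonics of even degree $l$ with eigenvalue $\frac12\int_{-1}^1e^{\kappa t^2}P_l(t)\,dt$. This is positive, since $\int_{-1}^1t^{2j}P_l\,dt$ vanishes for $2j<l$ and is positive otherwise.

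Hence $c_\omega=1$, and the two measures agree on all products of even single-spin functions. Their densities on $A$ differ by $\exp(J\sum_{\mathcal E}S_x\cdot S_y)\,G(S)$, where $G\in\mathcal L$ and $G(-S)=G(S)$. Symmetrizing over $\sigma$ as in (6) and applying Lemma 3 gives $G=0$.

Thus $\mu_\omega=\tilde\mu_\omega$, and $P$ is isotropic. Step 3 above excludes Bragg peaks.

*(b)* Take $P$ ergodic and $A=\{0\}$. By Lemma 2, $E\Phi_A(v_n)$ does not depend on $n$. Differentiating along the tangent vector $(n\cdot u)[u-(n\cdot u)n]$ gives $E\Gamma^{A,v_n}(\psi_n)=0$, where

$$\psi_n(s)=(n\cdot u)(n\cdot s)\,[\,u\cdot s-(n\cdot u)(n\cdot s)\,],\qquad|\psi_n|\le\tfrac14 .$$

Interpolate linearly between $v_n$ and $v_{n'}$. The derivative of the expectation of $\psi_n$ is its covariance with $v_{n'}-v_n$. These two functions have ranges of length at most $1/2$ and $2\kappa$, so the covariance is at most $\kappa/4$ in modulus.

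Averaging over $n'$ and using (i) and (ii) gives $|E_P\psi_n(S_0)|\le\kappa/4$ for every fixed $n$. The average of $\psi_n(s)$ over $n$ is $[3(u\cdot s)^2-1]/15$, and the bound follows. ∎

Part (a) shows what a magnetized HPZ phase would have to be. Take a magnetized ergodic state. In almost every sample it must contain pure states that are not related by a flip. By the ergodic theorem, they all have the same spatial average of every local observable. No sample-independent label can single out one pair of them. Such a multiplicity is itself a form of glassiness. An alternative in a similar spirit was recently proved for XY gauge glasses in a field [17].

Part (b) bounds the spontaneous magnetization $m$ without any assumption on the states:

$$m^2\le\frac13+\frac{5D}{4T}.$$

At $D=0$ and $d=3$, the infrared bound gives $m^2\ge1-0.76\,T/J$ [18]. So $m$ is discontinuous at $D=0$ whenever $0<T<0.87J$.

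### E. Relaxation after a quench

Let each spin propose a uniformly random new direction at rate one, and accept it with the Metropolis probability at temperature $T$ and zero field. The initial condition is either the infinite-temperature measure, as in [6], or equilibrium in a uniform field, as in a remanence experiment.

We work on tori of side $L$, and let $L\to\infty$ along a sequence for which the initial joint law converges. The law of $(V,S(t))$ then converges to a translation-invariant law $P_t$, by the standard construction of finite-range dynamics [19].

**Theorem 3.** *Let $d\le4$, $T>0$, and let $\nu$ be generic. For every $k$ and every function $\ell(t)\to\infty$,*

$$\lim_{t\to\infty}E_{P_t}|m_{B_{\ell(t)}}(k)|^2=0 .$$

*In particular, the remanent magnetization $E_{P_t}S_0$ tends to zero.*

*Proof.* We use Holley's entropy method [20]. On the torus, let $\mu$ be the Gibbs measure and $\rho_t$ the density of $S(t)$ with respect to it. Let $\pi_0$ resample the spin at the origin from its conditional Gibbs law, and call the resulting configuration $S'$. Put

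$$I_L(t)=E\iint\mu(dS)\,\pi_0(dS'|S)\Big(\sqrt{\rho_t(S')}-\sqrt{\rho_t(S)}\Big)^2 .$$

The initial relative entropy is at most $CL^d$. The Metropolis rates are bounded below, the single-site conditional densities are bounded above, and $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$. By translation invariance, the mean entropy therefore decreases at a rate of at least $cL^dI_L(t)$. Hence $\int_0^\infty I_L\,dt\le C$, uniformly in $L$.

Let $f(V,S)$ be continuous and local. The measure $\mu(dS)\pi_0(dS'|S)$ is symmetric in $S$ and $S'$, so the Cauchy–Schwarz inequality gives

$$|E\langle f-\pi_0f\rangle_t|\le2\|f\|_\infty\sqrt{I_L(t)} .$$

By Fatou's lemma, $\delta(t)=E_{P_t}(f-\pi_0f)$ is square integrable in $t$. It is also Lipschitz, since $f-\pi_0f$ is local and the rates are bounded. Hence $\delta(t)\to0$.

Every limit point of $P_t$ thus satisfies the single-site DLR equations. For a positive specification these imply all the DLR equations [14, Thm. 1.33], so the limit point is a state. Theorem 1 and the argument for (7) finish the proof. ∎

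## IV. Conclusions

The simulations of [6] indicated that the slow low-temperature relaxation of this magnet is that of a spin glass. The competing explanation is the growth of ferromagnetic domains. For generic anisotropy, Theorem 3 rules out that explanation at long times: the magnetization vanishes on every growing length scale, however slowly the scale grows. Theorem 1 shows that any frozen moments in equilibrium form a pattern without Bragg peaks, that is, spin-glass order in the Edwards–Anderson sense. Both results hold at every positive temperature and every anisotropy strength. They include the parameters of [6], up to the arbitrarily small correction in (2).

For the strictly quadratic model our result is weaker. We exclude all conventional magnetic order, but not a magnetized glass with a multiplicity of pure states. If such a phase exists, the correction in (2) destroys its magnetization. We do not prove that the spins freeze or that aging persists indefinitely, and we do not treat $T=0$. We obtain no decay rate for correlations, so the quasi-long-range order of [4,5] remains possible.
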